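\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\la{\langle}
\def\ra{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Cl{\mathrm{Cl}}
\def\Spin{\mathrm{Spin}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Sym{\mathrm{Sym}}
\def\scal{\mathrm{scal}}
\def\ind{\mathrm{ind}\,}
\def\pr{\mathrm{pr}}
\def\im{\mathrm{Im}\,}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\fE{\mathfrak{E}}
\def\fn{\mathfrak{n}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\theoremstyle{definition}
\newtheorem{ere}[epr]{Remark}
\numberwithin{equation}{section}

\title[Rarita-Schwinger zero modes and scalar curvature]{Zero modes of the Rarita-Schwinger operator and positive scalar curvature}
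\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which numbers occur as the dimension of the kernel of the Rarita-Schwinger operator on a given closed connected spin manifold of dimension at least three. The index theorem is the only restriction. A generic metric attains the smallest admissible dimension and has no Rarita-Schwinger fields. If the manifold admits positive scalar curvature, then every admissible dimension is attained by a metric of positive scalar curvature.
\end{abstract}

\maketitle

\section{Introduction}

The Rarita-Schwinger operator $Q$, which goes back to \cite{RS}, is the analogue of the Dirac operator for spin $\tfrac32$. Its zero modes on a compact manifold give massless fermions in Kaluza-Klein theories \cite{witten}. The divergence free zero modes are called Rarita-Schwinger fields, and in the presence of a parallel spinor they are tied to deformations of the Einstein metric \cite{wang}. The Weitzenb\"ock formulas for $Q$, studied in \cite{BH}, contain the full curvature tensor. It is therefore not clear how far topology and scalar curvature control the kernel.

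Homma and Semmelmann \cite{HS} computed the kernel for special holonomy and for symmetric spaces. They found Einstein manifolds of positive scalar curvature on which it is non-trivial, and they asked how much of the Lichnerowicz argument survives for $Q$. B\"ar and Mazzeo \cite{BM} constructed sequences of manifolds of fixed dimension with more and more Rarita-Schwinger fields, using K\"ahler-Einstein metrics of negative scalar curvature. These results concern special metrics on special manifolds. For the Dirac operator one also has results on arbitrary manifolds. Hitchin \cite{hitchin} and B\"ar \cite{baer} produced metrics with harmonic spinors in half of all dimensions. Ammann, Dahl and Humbert \cite{ADH} proved, after earlier work of Maier \cite{maier}, that the kernel is generically as small as the index theorem permits. Their proof uses surgery and the structure of spin bordism.

In this article we find all possible dimensions of $\ker Q$ on every closed connected spin manifold $M$ of dimension $n\ge3$. The index theorem confines the dimension to an arithmetic progression. We show in Theorem \ref{main} that the first term of this progression is the generic value and that every term occurs. Moreover, if $M$ carries a metric of positive scalar curvature, then \emph{every term occurs for a metric of positive scalar curvature}. Thus the sign of the scalar curvature, which forces the kernel of the Dirac operator to vanish, puts no restriction at all on the kernel of $Q$. This is so already on the sphere $S^n$. We also show that a generic metric has no Rarita-Schwinger fields, whatever the index may be.

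The proof has two main ingredients. The first is an explicit family of zero modes on the product of a cigar with a flat torus. It comes from twistor spinors on the cigar and has no counterpart for the Dirac operator. The second is that a small deformation of the metric near a point acts on zero modes like a point potential, and that these potentials span all endomorphisms allowed by the symmetries of $Q$. They are a version of the mass endomorphism of \cite{AHM}. We implant many cigars in $M$, using the construction of Gromov and Lawson \cite{GL} to keep the scalar curvature under control, and we cancel their interactions with point potentials. The degree argument which makes this cancellation exact follows an idea used by Colin de Verdi\`ere \cite{CdV} and Dahl \cite{dahl} for prescribing eigenvalues.

\section{Preliminaries}

Let $(M^n,g)$, $n\ge3$, be a Riemannian spin manifold. In a local orthonormal frame we write spinor-valued $1$-forms as $\psi=\sum\psi_i\otimes e_i$. The bundle $\mathrm S_{3/2}$ is defined by $\sum e_i\psi_i=0$, and its orthogonal complement consists of the elements $\sum e_i\chi\otimes e_i$. Let $\pr$ be the projection onto $\mathrm S_{3/2}$. The {\it Rarita-Schwinger operator} is $Q=\pr\circ D_{TM}$, where $D_{TM}$ is the twisted Dirac operator. The twistor operator is $P=\pr\circ\nabla$, and a {\it Rarita-Schwinger field} is a solution of $Q\psi=0=P^*\psi$. For $\tilde g=e^{2f}g$ one has (cf. \cite{BH})
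\be\label{conf}
\tilde Q\circ e^{-\frac{n-1}2f}=e^{-\frac{n+1}2f}\,Q,\qquad
\tilde P^*\circ e^{-(n-\frac12)f}=e^{-(n+\frac12)f}\,P^* .
\ee
Spinor bundles of different metrics are identified as in \cite{BG}, and the $L^2$-spaces by means of the volume densities.

In order to treat all dimensions together we replace the spinor module by the real Clifford algebra $\Cl=\Cl_n$ (cf. \cite{LM}, II.7). So let $\Sigma\subset\Cl\otimes\R^n$ be the kernel of Clifford multiplication, with the representation $\rho$ of $\Spin(n)$, and let $E$ be the associated bundle. The operator $Q$ on $E$ is odd and commutes with right multiplication by $\Cl$. The real dimension of its kernel is $2^{\lceil n/2\rceil}$ times the complex dimension of the usual kernel. From now on $Q$ acts on $E$, and $\dim_\C\ker Q$ denotes the usual dimension.

A {\it module} is a finite-dimensional graded right $\Cl$-module with an invariant scalar product. All maps between modules are $\Cl$-linear. We write $\Hom^1$ for the odd maps and $\cP(K)$ for the odd symmetric endomorphisms of a module $K$. We abbreviate $\cP=\cP(\Sigma)$.

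The symbol $\sigma(\xi)=\pr\circ\xi\cdot$ is odd and skew. For a unit vector $e_0$ put $j(\varphi)=\pr(\varphi\otimes e_0)=\varphi\otimes e_0+\frac1n\sum e_ie_0\varphi\otimes e_i$. Then
\be\label{symb}
\sigma(e_0)\,j(\varphi)=\tfrac{n-2}n\,j(e_0\varphi),
\ee
and $\sigma(e_0)$ is multiplication by $e_0$ on $(\im j)^\perp$. Hence
$$\big(\sigma(\xi)^2+|\xi|^2\big)\big(\sigma(\xi)^2+(\tfrac{n-2}n)^2|\xi|^2\big)=0 .$$
So the composition of $Q$ with a suitable third order operator has the scalar principal symbol $|\xi|^4$. Its characteristic roots are non-real and of constant multiplicity two. For such symbols Calder\'on's Carleman estimate controls all derivatives of lower order (\cite{calderon}, cf. \cite{hoer}, Section 28.1). Applied to the components of a solution it gives {\it unique continuation}: on a connected manifold, a solution of $Q\psi=0$ which vanishes on a non-empty open set is zero.

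We will work on manifolds $X$ with {\it toroidal ends}. This means that the complement of a compact {\it core} $X_c$ is a finite, possibly empty, union of cylinders $Y\times(0,\infty)$, where $Y$ is a flat torus with a non-trivial spin structure. Sections over an end have Fourier expansions $\sum u_k(t)e^{ik\cdot y}$. The {\it momenta} $k$ run through a shifted lattice $\Lambda$ with $0\notin\Lambda$. The equation $Qu=0$ becomes $\sigma(\partial_t)u_k'+i\sigma(k)u_k=0$. Each solution $u_k$ is the sum of a decaying and a growing part, of the form $e^{\mp|k|t}$ times a polynomial in $|k|t$ of bounded degree.

For two solutions the number $\omega(u,w)=\int_Y\la\sigma(\partial_t)u,w\ra$ does not depend on $t$. The form $\omega$ is non-degenerate and vanishes on the decaying and on the growing solutions. Hence, for a finite symmetric set $\Lambda_0\subset\Lambda$, it puts the decaying and the growing solutions with momenta in $\Lambda_0$ into duality. Since $0\notin\Lambda$, the Fourier transform also gives
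\be\label{gap}
\|u\|_{H^1}\le C\|Qu\|_{L^2}\qquad\mbox{on }Y\times\R .
\ee
By localizing to long intervals one gets the same estimate for metrics $dt^2+\gamma(t)$, provided that $\gamma(t)$ stays in a compact set of translation invariant metrics and $\gamma'$ is small. In particular, $Q$ is a self-adjoint Fredholm operator on $X$.

We describe kernels by a Grushin problem (cf. \cite{SZ}). An even map $\beta$ from a module $K$ to the smooth sections of $E$ supported in the core is a {\it bordering} if the self-adjoint operator
$$\cL=\begin{pmatrix}Q&\beta\\ \beta^*&0\end{pmatrix}
\quad\mbox{has a bounded inverse}\quad
\cL^{-1}=\begin{pmatrix}\cG&\Psi\\ \Psi^*&-F\end{pmatrix}.$$
Then $F\in\cP(K)$, $Q\Psi=\beta F$ and $\beta^*\Psi=1$, and $\Psi$ maps $\ker F$ isomorphically onto $\ker Q$. For $K=\ker Q$, every even $\beta$ as above with $\beta^*|_K=1$ is a bordering. In that case $F=0$ and $\Psi$ is the inclusion.

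\begin{elem}\label{conv}
Let $\beta$ be a bordering on $X$. Let $X_j$ be manifolds with toroidal ends which contain $X_c$ together with the segments of length $j$ of the ends of $X$. Assume that $X_j\setminus X_c$ consists of cylinders with metrics $dt^2+\gamma_j(t)$, where the $\gamma_j(t)$ lie in a fixed compact set and $\gamma_j'\to0$ uniformly. Then $\beta$ is a bordering on $X_j$ for large $j$, $F_j\to F$, and $\Psi_j\to\Psi$ in $H^1$ on compact sets. This holds uniformly for compact families of metrics on $X_c$.
\end{elem}
\proof
Choose cut-off functions $\chi_j$, equal to $1$ on $X_c$ and supported in the common part, with $|d\chi_j|\le2/j$. Apply the invertibility of $\cL$ to $(\chi_ju,w)$, and \eqref{gap} to $(1-\chi_j)u$. This gives
$$\|u\|_{H^1}+|w|\;\le\; C\|\cL_j(u,w)\|+\tfrac Cj\|u\|_{L^2}.$$
So the self-adjoint operators $\cL_j$ are uniformly invertible. The claim follows because $\cL_j(\chi_j\Psi v,-Fv)=(\sigma(d\chi_j)\Psi v,v)$.
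\qed

\medskip

Finally, we call a metric with toroidal ends {\it positive} if for some core the quadratic form
$$\int_{X_c}\tfrac{4(n-1)}{n-2}\,|df|^2+\scal\,f^2$$
is positive definite on $H^1(X_c)$, without boundary conditions. The form is then equivalent to $\|f\|^2_{H^1}$. Joining two positive metrics by a flat cylinder gives a positive metric. On a closed manifold a positive metric is conformal to one of positive scalar curvature.

\section{The index of the Rarita-Schwinger operator}

A module $K$ is called {\it trivial} if $\cP(K)$ contains an invertible element, and {\it reduced} if $\cP(K)=0$. The trivial modules are those which extend to graded $\Cl_{n+1}$-modules. The classification of Clifford modules (cf. \cite{LM}, I.9 and III.10) reads as follows, with $n$ taken modulo $8$.
\begin{enumerate}[(a)]
\item For $n\equiv3,5,6,7$ every module is trivial.
\item For $n\equiv0,4$ there are two irreducible modules, and their sum is the minimal trivial module.
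\item For $n\equiv1,2$ there is one irreducible module $K_0$. Its even endomorphisms form the field $\F=\R$ and $\F=\C$, respectively. The space $\cP(K_0\otimes_\F\F^d)$ consists of the skew $\F$-bilinear forms on $\F^d$, and $K_0\oplus K_0$ is the minimal trivial module.
\end{enumerate}
Every module is the sum of a reduced module and of minimal trivial ones. The reduced summand is determined by the class of the module in $KO_n$.

On a closed manifold the class of $\ker Q$ is the index of $Q$, and it does not depend on the metric. We define $q(M)$ as the contribution of the reduced summand to $\dim_\C\ker Q$, and $c_n$ as that of a minimal trivial module. Explicitly,
$$
\begin{array}{c|cccccccc}
n \bmod 8&0&1&2&3&4&5&6&7\\ \hline
q(M)&|\ind Q|&a&2a&0&|\ind Q|&0&0&0\\
c_n&2&2&4&2&4&2&2&1
\end{array}
$$
Here $a\in\{0,1\}$ is the mod $2$ index of $Q$, and $\ind Q=\hat A(TM)(\mathrm{ch}(TM^\C)+1)[M]$ by \cite{HS}. Thus every metric satisfies
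$$\dim_\C\ker Q\;=\;q(M)+k\,c_n\qquad\mbox{for some integer }k\ge0 .$$
Our main result says that nothing more is true.

\begin{ath}\label{main}
Let $M$ be a closed connected spin manifold of dimension $n\ge3$.
\begin{enumerate}[(i)]
\item The metrics with $\dim_\C\ker Q=q(M)$ and without non-zero Rarita-Schwinger fields form an open and dense set in the $C^\infty$-topology.
\item For every integer $k\ge0$ there is a metric with $\dim_\C\ker Q=q(M)+k\,c_n$.
\item If $M$ admits positive scalar curvature, then the metric in (ii) can be chosen to have positive scalar curvature.
\end{enumerate}
\end{ath}

\noindent{\bf Examples:}
(1) Every non-negative integer is the dimension of $\ker Q$ for a metric of positive scalar curvature on $S^7$.
(2) On $\mathbb HP^2$ the dimensions occurring for positive scalar curvature are exactly the odd numbers.
(3) A hyperk\"ahler metric on a K3 surface has a $38$-dimensional space of Rarita-Schwinger fields \cite{HS}. For a generic metric $\ker Q$ still has dimension $38$, but it contains no non-zero Rarita-Schwinger field.

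\section{Local deformations of the metric}

Let $Q_0$ be the Rarita-Schwinger operator of $\R^n$, and let $G_0$ be its fundamental solution, with Fourier transform $(i\sigma(\xi))^{-1}$. It is homogeneous of degree $1-n$ and satisfies $G_0(-x)=-G_0(x)$. We use the same letter for the convolution operator. For $h\in C_c^\infty(\R^n,\Sym^2\R^n)$ consider the metric $\la e^h\cdot,e^h\cdot\ra$ with the frame $e^{-h}e_i$, and write its Rarita-Schwinger operator as $Q_0+W_h$. The norm
$$\|h\|=\sup|h|+\|\nabla h\|_{L^n}+\|\nabla^2h\|_{L^{n/2}}$$
is scale invariant. For $\|h\|\le1$ the Sobolev inequality gives $\|W_hu\|_{L^2}\le C\|h\|\,\|\nabla u\|_{L^2}$, and we have $\|\scal\|_{L^{n/2}}\le C\|h\|$. In particular, a deformation with small $\|h\|$ in a flat part of a positive metric leaves the metric positive.

For small $\|h\|$ we define the {\it mass endomorphism} $A(h)\in\cP$ by
$$A(h)v\;=\;\int_{\R^n}(1+W_hG_0)^{-1}W_hv ,$$
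where $v\in\Sigma$ is regarded as a constant section. Replacing $h(x)$ by $h(x/\varepsilon)$ multiplies $A(h)$ by $\varepsilon^{n-1}$. Replacing it by $h(-x)$ changes the sign of $A(h)$.

\begin{epr}\label{span}
For every small $\delta>0$ the endomorphisms $A(h)$ with $\|h\|<\delta$ span $\cP$.
\end{epr}
\proof
Let $\cA$ be the span. It is $\Spin(n)$-invariant. Since $A(sh)$ is analytic in $s$, the space $\cA$ does not depend on $\delta$, and it contains the Taylor coefficients of $A(sh)$ at $s=0$ for every $h$.

{\it Step 1.} We claim that
\be\label{bracket}
A_1\,\sigma(\xi)^{-1}A_2-A_2\,\sigma(\xi)^{-1}A_1\in\cA\qquad\mbox{for }A_1,A_2\in\cA,\ \xi\ne0 .
\ee
We may assume $A_i=A(h_i)$. Put $h=h_1+h_2(\cdot-x)$ with $|x|$ large, and split $(1+W_hG_0)^{-1}W_hv=f_1+f_2$ according to the two supports. Then $f_1=(1+W_{h_1}G_0)^{-1}W_{h_1}(v-G_0f_2)$. On the support of $h_1$ we have $G_0f_2=G_0(-x)A_2v+O(|x|^{-n})$ in $C^1$. The same holds with the roles exchanged. Hence
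$$A(h)=A_1+A_2+A_1G_0(x)A_2-A_2G_0(x)A_1+O(|x|^{-n}).$$
By homogeneity $A_1G_0(x)A_2-A_2G_0(x)A_1\in\cA$ for all $x\ne0$. Taking the Fourier transform proves \eqref{bracket}.

{\it Step 2.} Let $e_0,\dots,e_{n-1}$ be the standard basis, and put $\sigma_0=\sigma(e_0)$ and $(a\wedge b)u=\la a,u\ra b-\la b,u\ra a$. Let $h_1,h_2$ be constant trace-free symmetric matrices annihilating $e_0$. Consider
$$h=\chi(x)\,(h_1\cos\lambda x_0+h_2\sin\lambda x_0)$$
with a fixed cut-off function $\chi$, and let $h'=\partial_0h$. Up to terms of third order in $h$ and terms bounded as $\lambda\to\infty$, the connection form equals $e_0\wedge h'e_i$ in the direction $i\ne0$ and $-\frac12[h,h']$ in the direction $0$. So the terms of first and second order of $W_h$ act on constants by
$$W^{(1)}v=B(h')v+O(1),\qquad W^{(2)}v=-\tfrac12\sigma_0\,\rho([h,h'])v+O(1),$$
where $B(h)=\sum_i\sigma(e_i)\rho(e_0\wedge he_i)$ is symmetric. We have $W^{(1)}v=Q_0(\sigma_0^{-1}B(h)v)+O(1)$. Inserting this on both sides of $G_0$ gives
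$$\int W^{(1)}G_0W^{(1)}v=\int B(h')\sigma_0^{-1}B(h)v+O(1).$$
The second Taylor coefficient of $A(sh)$ is $\int W^{(2)}-W^{(1)}G_0W^{(1)}$. We divide it by $\lambda\int\chi^2$ and let $\lambda\to\infty$. With $B_i=B(h_i)$ we find that $\cA$ contains
\be\label{b}
b\;=\;-\tfrac12\sigma_0\,\rho([h_1,h_2])+\tfrac12\big(B_1\sigma_0^{-1}B_2-B_2\sigma_0^{-1}B_1\big).
\ee

{\it Step 3: $n=3$.} Let $J_0=\rho(e_1\wedge e_2)$, define $J_1,J_2$ cyclically, and write $J_k=-iL_k$ and $L_\pm=L_1\pm iL_2$. By equivariance $\sigma(e_k)=\nu J_k$, where $\nu$ is a non-zero multiple of the volume element. Take $h_1=e_1\otimes e_1-e_2\otimes e_2$ and $h_2=e_1\otimes e_2+e_2\otimes e_1$. Then $B_1=\nu(J_1J_2+J_2J_1)$, $B_2=\nu(J_2^2-J_1^2)$ and $[h_1,h_2]=-2e_1\wedge e_2$. Thus
$$b=-\nu\big(L_0^2+\tfrac14L_+^2L_0^{-1}L_-^2-\tfrac14L_-^2L_0^{-1}L_+^2\big).$$
This equals $\frac{15}4\nu$ on the weights $\pm\frac32$ and $\frac74\nu$ on the weights $\pm\frac12$. The space $\cP$ consists of $\nu$ times the quaternionic Hermitian $2\times2$ matrices. It is the sum of $\R\nu$ and an irreducible $5$-dimensional representation. Since $b$ has a component in both, $\cA=\cP$.

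{\it Step 4: $n\ge4$.} We complexify, extending the scalar product bilinearly and the transposition $A\mapsto A^t$ linearly. The even endomorphisms of $\Sigma$ then form the algebra $\fE=\bigoplus_U\End(U)$. Here $U$ runs through the irreducible spin $\frac32$ representations, of which there are two for even $n$ and one for odd $n$.

Let $\xi\perp e_0$ be a null vector with $\la\xi,\bar\xi\ra=1$, and let $\Cl'$ be the Clifford algebra of $\{\xi,\bar\xi\}^\perp$. The rotations in the plane of $\xi,\bar\xi$ have the weights $\pm\frac12,\pm\frac32$ on $\Sigma$. The endomorphisms of weight $3$ map the lowest weight space to the highest. They are the maps
$$M(c)\psi=\xi\,c\,\psi(\xi)\otimes\xi,\qquad c\in\Cl' .$$
Let $\eta\perp e_0,\xi,\bar\xi$ be a real unit vector. We take $h_1=\xi\otimes\xi$ and $h_2=\xi\otimes\eta+\eta\otimes\xi$ in the bilinear formula \eqref{b}. Then $[h_1,h_2]=0$ and $b$ has weight $3$. For trace-free $h$ with $he_0=0$ one has
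$$B(h)\psi=\pr\Big(\sum e_i\psi_0\otimes he_i-\sum e_i\psi(he_i)\otimes e_0\Big),\quad
B(h)j(\varphi)=\tfrac{n-1}n\sum e_i\varphi\otimes he_i .$$
A vector $\psi=\varphi\otimes\bar\xi$ of lowest weight satisfies $B_1\psi=-j(\xi\varphi)$ and $B_2\psi=-j(\eta\varphi)$. Using \eqref{symb} we get $b=\frac{n-1}{n-2}M(e_0\eta)$. Hence $\cA_\C$ contains $M(c)$ for all $2$-vectors $c\in\Cl'$.

Let $\fn$ be the Lie algebra of all $Z\in\fE$ with $ZA+AZ^t\in\cA_\C$ for all $A\in\cA_\C$. It contains $\rho(\mathfrak{so}(n))$. By \eqref{bracket} it also contains $A\sigma(u)^{-1}$ for $A\in\cA_\C$ and real $u\neq0$. For a unit vector $u\perp\xi,\bar\xi$ we have $M(c)\sigma(u)^{-1}=-M(cu)$. So $M(c)\in\fn$ for all monomials $c$ of degree $1$ and $3$. The complex conjugate maps $\bar M(c)$ lie in $\fn$ as well. For odd monomials $c_i$ one computes
$$[[M(c_1),\bar M(c_2)],M(c_3)]=2M(c_1c_2c_3+c_3c_2c_1).$$
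Suppose that $c_1,c_2,c_3$ have one common factor and are otherwise disjoint, and that $c_2,c_3$ have degree $3$. Then they commute, and their product has degree $\deg c_1+4$. By induction $M(c)\in\fn$ for all odd $c$. In other words, for each $U$ the algebra $\fn$ contains all maps from the lowest to the highest weight space of $U$.

We now use a theorem of Cartan (cf. \cite{GQS}): an irreducible complex Lie algebra in $\End(U)$ which contains an element of rank one is $\mathfrak{sl}(U)$ or $\mathfrak{sp}(U)$, possibly extended by the scalars. It applies to the projection of $\fn$ to $\End(U)$. So the ideal $\fn\cap\End(U)$ contains $\mathfrak{sl}(U)$ or $\mathfrak{sp}(U)$. For $n\ge5$ the two weight spaces have dimension at least two. Then $\fn$ contains independent maps of rank one with the same image, which excludes $\mathfrak{sp}(U)$.

The map $A\mapsto A\sigma_0^{-1}$ identifies $\cP_\C$ with the $(-1)$-eigenspace of the anti-involution $Z\mapsto\sigma_0Z^t\sigma_0^{-1}$ of $\fE$. For $n\equiv0\bmod4$ this anti-involution reverses the volume element, so it interchanges the two factors of $\fE$. Then $\cP_\C\cong U^+\otimes U^-$, which is irreducible under $\fn$, also for $n=4$. For all other $n$ it preserves the factors, and each $U$ contributes one irreducible summand $\Sym^2U$ or $\Lambda^2U$. If there are two summands, they are inequivalent and interchanged by complex conjugation. As $\cA_\C$ is non-zero and invariant under $\fn$ and under conjugation, $\cA=\cP$.
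\qed

\medskip

Now let $X$ have toroidal ends and a bordering $\beta$, and let the metric be flat near distinct points $p_a$. We {\it insert} $h_a$ at $p_a$ by deforming the metric with $h_a((x-p_a)/\varepsilon_a)$. This changes $Q$ to $Q+W$ with $W=\sum W_a$. If $\sum\|h_a\|$ is small, $\beta$ remains a bordering, and the resolvent identity gives
\be\label{res}
F_W=F+\Psi^*\cT\Psi,\qquad\Psi_W=\Psi-\cG\cT\Psi,\qquad\cT=(1+W\cG)^{-1}W .
\ee

\begin{elem}\label{point}
Let all $\varepsilon_a$ be comparable to $\varepsilon$, and let $u,v$ be smooth near the $p_a$. Then
$$\la u,\cT v\ra_{L^2}\;=\;\sum_a\varepsilon_a^{n-1}\la u(p_a),A(h_a)v(p_a)\ra+O(\varepsilon^n).$$
\end{elem}
\proof
Write $f=\cT v=\sum f_a$, with $f_a$ supported near $p_a$. Then $\|f\|_{L^2}=O(\varepsilon^{n/2-1})$ and $\|f\|_{L^1}=O(\varepsilon^{n-1})$. By elliptic regularity the kernel of $\cG$ is smooth off the diagonal, and in a flat chart it differs from $G_0$ by a smooth kernel. Hence $\cG f-G_0f_a=O(\varepsilon^{n-1})$ in $C^1$ near $p_a$. The equation $f+W\cG f=Wv$ now gives $(1+W_aG_0)f_a=W_av(p_a)+O(\varepsilon^{n/2})$ in $L^2$. Therefore $\int f_a=\varepsilon_a^{n-1}A(h_a)v(p_a)+O(\varepsilon^n)$. Replacing $u$ by $u(p_a)$ causes an error $O(\varepsilon^n)$.
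\qed

\section{The kernel of the Rarita-Schwinger operator}

\subsection{The Rarita-Schwinger operator for generic metrics}

\begin{epr}\label{reduced}
Let $X$ be connected with toroidal ends, and let $B\subset X$ be a flat ball. For every $\delta>0$ there is a deformation $h$, supported in $B$ and with $\|h\|<\delta$, after which $\ker Q$ is reduced.
\end{epr}
\proof
Choose $h$ such that $K=\ker Q$ has minimal dimension, and choose a bordering on $K$. Then $F_W=0$ for all sufficiently small insertions at points of $\Omega=B\setminus\mathrm{supp}\,h$. By \eqref{res}, Lemma \ref{point} and Proposition \ref{span},
\be\label{one}
\Psi(p)^*A\,\Psi(p)=0\qquad\mbox{for all }p\in\Omega,\ A\in\cP .
\ee
So the image of $\Psi(p):K\to E_p$ is reduced.

Suppose that $K$ contains a minimal trivial module $K_1$. By unique continuation, $\Psi(p)$ is injective on a given irreducible submodule for an open dense set of points $p$. In the cases (a) and (b) of Section 3 it follows that $\Psi(p)$ is injective on $K_1$ for some $p\in\Omega$. This contradicts \eqref{one}.

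In case (c) we have $n\ge9$, $K_1=K_0\otimes\F^2$ and $E_p=K_0\otimes\F^r$. On an open subset of $\Omega$ the map $\Psi(p)|_{K_1}$ has rank one over $\F$. We write it as $u(p)\lambda(p)$ with $u(p)\in\F^r$ and a linear form $\lambda(p)$ on $\F^2$. By unique continuation there are arbitrarily close points $p,q$ with $\lambda(p)\wedge\lambda(q)\ne0$.

Equation \eqref{one} remains true after an insertion at $q$, because the kernel is still minimal. By Lemma \ref{point} such an insertion changes $\Psi(p)$ by $-\varepsilon^{n-1}\cG(p,q)A'\Psi(q)+O(\varepsilon^n)$, where the possible $A'$ span $\cP$. The term of order $\varepsilon^{n-1}$ in \eqref{one} gives
$$\big(u(p)^tA\,\cG(p,q)\,A'u(q)\big)\;\lambda(p)\wedge\lambda(q)=0$$
for all skew matrices $A,A'$. The vectors $Au(p)$ and $A'u(q)$ fill two hyperplanes, so $\cG(p,q)$ has rank at most two. On the other hand $G_0(p-q)$ is non-zero and commutes with $\Spin(n-1)$, so its rank is at least $8$. The same is then true for $\cG(p,q)$ if $p$ is close to $q$. This is a contradiction.
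\qed

\medskip

\noindent{\it Proof of Theorem \ref{main} (i).}
Both conditions are open. The elliptic operators $Q$ and $Q^2+PP^*$ depend analytically on the parameter along a segment of metrics. Their kernels therefore have minimal dimension outside a finite set (cf. \cite{kato}, VII). So it suffices to find one metric for each condition. For the first we apply Proposition \ref{reduced} to a metric which is flat on a ball.

For the second we start from any metric $g$. Choose distinct points $p_a$ and vectors $v_a\in T_{p_a}M$ such that $\psi\mapsto(\psi(v_a))_a$ is injective on $\ker Q$. Choose a function $f$ with gradient $v_a$ at $p_a$. By \eqref{conf}, the Rarita-Schwinger fields of $e^{2sf}g$ correspond to those $\psi\in\ker Q$ with $P^*\psi=\frac n2s\,\psi(\mathrm{grad}f)$. For large $s$ this forces $\psi=0$.
\qed

\subsection{The Rarita-Schwinger operator on solid tori}

Let $C$ be a {\it cigar}, i.e. the plane with a rotationally symmetric metric of non-negative curvature which equals $dt^2+d\theta^2$ on the end $t\ge0$. Let $Z_0=C\times T^{n-2}$, where the flat torus carries the trivial spin structure. This metric is positive. We let $e_1,e_2$ be tangent to $C$, with $e_1=\partial_t$ on the end, and we use the index $a$ for the directions of the torus.

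\begin{epr}\label{cigar}
If $T^{n-2}$ is sufficiently small, then the $L^2$-kernel $K_Z$ of $Q$ on $Z_0$ is isomorphic to the trivial module $\Cl$. Evaluation at any point is injective on $K_Z$. On the end, the elements $\psi\in K_Z$ have the momenta $\pm\frac12d\theta$, and $|\psi_a|\le\frac{\mathrm{const}}t|\psi|$ for large $t$.
\end{epr}
\proof
On sections with momentum $k'$ along $T^{n-2}$, ellipticity gives $\|Q\psi\|\ge(c|k'|-c')\|\psi\|$ with constants depending only on $C$. So for a small torus the elements of the kernel are constant along the torus. Let $D$ and $P$ denote the Dirac and the twistor operator of $C$, acting on $\Cl$-valued spinors. We decompose
$$\psi_a=e_a\varphi+\psi_a^0,\qquad
\sum_{i\le2}\psi_i\otimes e_i=\eta-\tfrac{n-2}2\sum_{i\le2}e_i\varphi\otimes e_i ,$$
where $\sum e_a\psi_a^0=0$ and $e_1\eta_1+e_2\eta_2=0$. The equation $Q\psi=0$ says that $D_{TM}\psi=\sum e_i\chi\otimes e_i$ for some $\chi$. Its components along the torus give $\chi=-D\varphi$ and $D\psi_a^0=0$. On $C$ we have
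$$D_{TC}\Big(\sum e_i\varphi\otimes e_i\Big)=-2P\varphi,\qquad D_{TC}\,\eta=-\sum e_iP^*\eta\otimes e_i .$$
So the components along $C$ give
$$P\varphi=0,\qquad P^*\eta=D\varphi .$$

Identify $C$ conformally with $\C$, so that $|z|=e^t$ on the end. Up to complex conjugation, the kernels of $D$, $P^*$ and $P$ consist of the holomorphic sections of the powers $\frac12$, $\frac32$ and $-\frac12$ of the canonical bundle. On the end $z^jdz^{m}$ has length $e^{(j+m)t}$. Hence $D$ and $P^*$ have no $L^2$-kernel. The $L^2$-kernel of $P$ is generated by $dz^{-1/2}$ and $d\bar z^{-1/2}$. These sections vanish nowhere, and they have opposite chirality and opposite angular momentum $\pm\frac12$.

The operator $D$ reverses chirality and preserves angular momentum. So $D\varphi\perp\ker P$ for every $\varphi\in\ker P$. Since $P$ is Fredholm, the equation $P^*\eta=D\varphi$ has a unique solution in $L^2$. Thus $K_Z\cong\ker P\cong\Cl$, and evaluation is injective. Left multiplication by a product of three orthonormal vectors is an invertible element of $\cP(\Cl)$.

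On the end, for $\varphi$ of one chirality, we have $D\varphi=-e_1\varphi$ and $P^*\eta=-(\partial_t+e_2e_1\partial_\theta)\eta_1$. This gives $\eta_1=(t+\mathrm{const})\,e_1\varphi$ and proves the last assertion.
\qed

\medskip

Next we show that these zero modes can be fitted to any flat end, and that finitely many of their Fourier coefficients can be controlled.

\begin{epr}\label{cap}
Let $Z=D^2\times T^{n-2}$ carry a spin structure, and let $\gamma_\infty$ be a translation invariant metric on $Y=\partial Z$. Let $\Lambda_0\subset\Lambda$ be finite and symmetric, and let $S$ be the module of growing solutions for $\gamma_\infty$ with momenta in $\Lambda_0$. Then there is a continuous family of positive metrics $g_r$, $r\in[-1,1]^m$, on the interior of $Z$, with end $(Y,\gamma_\infty)$ outside a fixed core and with a common bordering on $K_Z$, such that the map
$$r\longmapsto(F_r,\Xi_r)\in\cP(K_Z)\oplus\Hom^1(S,K_Z),\qquad\la\Xi_rw,v\ra=\omega(w,\Psi_rv),$$
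has no zero on the boundary of the cube and has non-zero degree.
\end{epr}
\proof
{\it Step 1.} The spin structure is non-trivial along the meridian of $Y$. Hence there are infinitely many $k_*\in\Lambda$ with period $\pi$ along the meridian, and no two of them are parallel. Choose one which is not parallel to any element of $\Lambda_0$. The torus $Y$ is the product of the meridian and the subtorus tangent to $\ker k_*$, and the spin structure of this subtorus is trivial. The splitting extends over $Z$. So we can identify the interior of $Z$ with $Z_0$ in such a way that $k_*=\frac12d\theta$. After a homothety, which we suppress in the notation, the cross-section $\gamma_0$ of $Z_0$ has the same volume as $\gamma_\infty$.

Choose a bordering on $K_Z$ supported in $\{t<0\}$. Let $S_0$ be the module of growing solutions for $\gamma_0$ with momenta in $\Lambda_0$. Let $\chi(t)$ increase from $0$ to $1$ on $[3,4]$. For $w\in S_0$ put $f_w=\sigma(d\chi)w$, so that $\omega(w,\Psi v)=\la f_w,\Psi v\ra_{L^2}$. This number vanishes because $\pm k_*\notin\Lambda_0$. Therefore $\tilde w=\cG f_w-\chi w$ solves $Q\tilde w=0$ on $Z_0$. It has growing part $-w$, and it equals $\cG f_w$ for $t\le3$.

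{\it Step 2.} We claim that the vectors
$$\ell(p,A)=\big(\Psi(p)^*A\,\Psi(p),\;-\Psi(p)^*A\,\tilde w(p)\big),\qquad p\in Y\times(1,2),\quad A\in\cP,$$
span $\cP(K_Z)\oplus\Hom^1(S_0,K_Z)$. Here the second entry is regarded as a function of $w$. A linear form which annihilates all of them is given by $c\in\cP(K_Z)$ and $c'\in\Hom^1(K_Z,S_0)$ such that the family of solutions $Vv=\Psi cv+\widetilde{c'v}$ satisfies
$$V(p)\Psi(p)^*+\Psi(p)V(p)^*=0 .$$
By analyticity this holds on the whole end. Since $\Psi(p)$ is injective, it implies $\im V(p)\subset\im\Psi(p)$. In a parallel frame the space $\im\Psi(t,y)$ does not depend on $y$. So its complexification contains each Fourier component of $Vv$.

Suppose that $c'v$ has a non-zero component with momentum $k\in\Lambda_0$. The corresponding component of $Vv$ is $e^{|k|t}t^d(\psi+O(1/t))$ for some $d$ and some $\psi\ne0$. The equation $QVv=0$ gives $\sigma(\zeta)\psi=0$ for $\zeta=|k|e_1+ik$. This means $\zeta\psi_i=e_i\chi_0$ for all $i$ and some $\chi_0$.

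By the last assertion of Proposition \ref{cigar} we have $\psi_a=0$. Hence $\chi_0=0$ and $\psi_2=e_2e_1\psi_1$. So $\psi_1$ is annihilated by $\zeta$ and by $\zeta e_2e_1$, and thus by the vector $[\zeta,e_2e_1]$. The square of this vector is a non-zero multiple of $|k|^2-\la k,e_2\ra^2$. This is not zero, because $k$ is not parallel to $k_*$. We get $\psi=0$, a contradiction. Therefore $c'=0$, and then $c=0$ by the injectivity of $\Psi(p)$. The claim is proved.

{\it Step 3.} By Proposition \ref{span} there are distinct points $p_1,\dots,p_m$ and arbitrarily small $h_1,\dots,h_m$ such that the vectors $\ell_b=\ell(p_b,A(h_b))$ form a basis. Choose further points $p_b'$ close to $p_b$, and put $\ell_b'=\ell(p_b',A(h_b))$. For $r\in[-1,1]^m$ we insert $h_b$ at $p_b$ and $h_b(-\,\cdot)$ at $p_b'$, at scales whose $(n-1)$-st powers are $(2+r_b)\varepsilon^{n-1}$ and $2\varepsilon^{n-1}$. The resulting metrics are positive on $\{t\le4\}$.

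Define $\Xi_r^0$ like $\Xi_r$, with $S_0$ in place of $S$ and with $\omega$ evaluated at $t=3$. By \eqref{res} and Lemma \ref{point},
$$\varepsilon^{1-n}(F_r,\Xi_r^0)\;=\;\sum_br_b\,\ell_b+2\sum_b(\ell_b-\ell_b')+O(\varepsilon).$$
So $(F_r,\Xi_r^0)$ has degree $\pm1$ if the $p_b'$ are close enough to the $p_b$ and $\varepsilon$ is small. We fix these data.

{\it Step 4.} It remains to change the end. Let $\gamma(s)$ be a smooth path of translation invariant metrics of constant volume, equal to $\gamma_0$ for $s\le1$ and to $\gamma_\infty$ for $s\ge2$. On $t\ge4$ we use the metric $dt^2+\gamma(\log t/\log R)$ with $R$ large. Its scalar curvature is $-\frac14|\gamma^{-1}\partial_t\gamma|^2\ge-\mathrm{const}\,(t\log R)^{-2}$. Hardy's inequality
$$\int_4^Lt^{-2}f^2\,dt\;\le\;4\int_4^L(\partial_tf)^2\,dt+f(4)^2$$
and the positivity on $\{t\le4\}$ show that the new metrics are positive for large $R$. By Lemma \ref{conv} the map $(F_r,\Xi_r^0)$ still has degree $\pm1$.

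Let $\mathcal D$ be the module of $L^2$-solutions on $\{t\ge3\}$ with momenta in $\Lambda_0$. It contains the part of $\Psi_rv$ with these momenta. Pairing with $S$ on the far end identifies $\mathcal D$ with $S^*$. Pairing with $S_0$ at $t=3$ gives a map $\mathcal D\to S_0^*$. An element $u$ of its kernel is a growing solution on $3\le t\le R$. But \eqref{gap}, applied to $\chi u$, bounds its norm on $\{t\ge4\}$ by its norm on $\{3\le t\le4\}$, uniformly in $R$. So for large $R$ this map is an isomorphism. Hence $\Xi_r$ and $\Xi_r^0$ differ by a linear isomorphism which does not depend on $r$.
\qed

\subsection{Closing an end}

A {\it controlled family of type $K$} on $X$ consists of the following data:
\begin{enumerate}[(1)]
\item a bounded open set $B\subset\R^m$ and a continuous family of metrics $g_s$, $s\in\bar B$, with toroidal ends, which agree outside a fixed core and have a common bordering on $K$;
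\item a continuous map $\Theta:\bar B\to\R^m$ without zeros on $\partial B$ and with non-zero degree;
\item a continuous family of surjective linear maps $\Pi_s:\R^m\to\cP(K)$ with $F_s=\Pi_s\Theta(s)$.
\end{enumerate}
A single metric with reduced kernel $K$ is such a family, with $m=0$. We write $\Pi^+=\Pi^*(\Pi\Pi^*)^{-1}$. For every sufficiently small $F\in\cP(K)$ the equation $\Theta(s)=\Pi_s^+F$ has a solution, by the stability of the degree. So every small $F$ occurs as $F_s$.

\begin{epr}\label{glue}
Let $X$ be connected and carry a controlled family of type $K$. Let $X'$ be a spin manifold obtained by closing one end of $X$ with a solid torus $Z$. Then $X'$ carries a controlled family of type $K\oplus K_Z$. If the given metrics are positive, then so are the new ones.
\end{epr}
\proof
At a zero $s$ of $\Theta$ the map $\Psi_s$ is an isomorphism onto $\ker Q$. By unique continuation its restriction to the given end is injective. We shrink $B$ to a neighbourhood of $\Theta^{-1}(0)$, which does not change the degree. By compactness we can then find $\kappa$ such that, for all $s\in\bar B$, the projection $\pi$ to the momenta in $\Lambda_0=\{k\in\Lambda:|k|\le\kappa\}$ is injective on the restriction of $\Psi_sK$ to the end.

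Let $g_r$ be the family on $Z$ given by Proposition \ref{cap} for this $\Lambda_0$. We join $(X,g_s)$ and $(Z,g_r)$ by a flat cylinder of length $L$. This preserves positivity. By Lemma \ref{conv} the sum of the two borderings is a bordering for large $L$. We denote the associated maps by $\Psi^L$ and $F^L$. The diagonal blocks $F^L_X$ and $F^L_Z$ of $F^L$ converge uniformly to $F_s$ and $F_r$. It remains to understand the off-diagonal block $F^L_{ZX}:K\to K_Z$.

Fix a segment $I$ of length one at the beginning of the end of $Z$. For $v\in K$ let $\tau v\in L^2(I)$ be the restriction of $\Psi_sv$ to $I$. Let $\chi$ be a cut-off function which depends only on $t$ in $I$, equal to $1$ on the side of $X$ and to $0$ on the side of $Z$. Then $Q(\chi\Psi_sv)=\beta F_sv+\sigma(d\chi)\tau v$. We pair this with $\Psi^Lv'$ for $v'\in K_Z$, and we use $Q\Psi^L=\beta F^L$ and $\beta^*\Psi^L=1$. This gives
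\be\label{off}
\la F^L_{ZX}v,v'\ra\;=\;\la\sigma(d\chi)\tau v,\Psi^Lv'\ra_{L^2(I)} .
\ee

Solutions which decay along the end of $X$ grow along the end of $Z$. So $\pi\tau$ maps $K$ to $S$, which we regard as a submodule of $L^2(I)$. The set $\Lambda$ is discrete. Hence the form of the solutions on a cylinder gives constants $\kappa<\kappa_1<\kappa_2$ such that, uniformly in $s$,
$$\|\pi\tau v\|\ge c\,e^{-\kappa_1L}|v|,\qquad\|(1-\pi)\tau v\|\le C\,e^{-\kappa_2L}|v| .$$
Let $(\pi\tau)^-:S\to K$ be the left inverse of $\pi\tau$ which vanishes on the orthogonal complement of the image. Put
$$J=1+(1-\pi)\tau\,(\pi\tau)^-:\;S\to L^2(I).$$
Then $\tau=J\pi\tau$, and $J$ converges uniformly to the inclusion as $L\to\infty$. Define $\Xi^L\in\Hom^1(S,K_Z)$ by $\la\Xi^Lw,v'\ra=\la\sigma(d\chi)Jw,\Psi^Lv'\ra$. By Lemma \ref{conv} we have $\Xi^L\to\Xi_r$ uniformly, and \eqref{off} becomes $F^L_{ZX}=\Xi^L\circ\pi\tau$.

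Now consider the map
$$\Theta^L(s,r)=\big(\Theta(s)+\Pi_s^+(F^L_X-F_s),\;F^L_Z,\;\Xi^L\big).$$
It converges uniformly to the product of $\Theta(s)$ and $(F_r,\Xi_r)$. So it has non-zero degree for large $L$. The three blocks of $F^L$ are obtained from $\Theta^L$ by the linear map $(\theta,F,\Xi)\mapsto(\Pi_s\theta,F,\Xi\circ\pi\tau)$. This map depends continuously on $s$. It is onto $\cP(K)\oplus\cP(K_Z)\oplus\Hom^1(K,K_Z)=\cP(K\oplus K_Z)$, because $\pi\tau$ is injective.
\qed

\subsection{The Rarita-Schwinger operator and positive scalar curvature}

We can now prove parts (ii) and (iii) of Theorem \ref{main}. Fix $k\ge0$. Embed $T^{n-3}\times D^3$ in $M$, which is possible inside any ball. Choose $k$ unknotted solid tori in disjoint balls in $D^3$, and let $X$ be the complement in $M$ of their products with $T^{n-3}$. Then $X$ is connected, and $M$ is recovered by closing its $k$ ends with copies of $D^2\times T^{n-2}$. The spin structure on each end is non-trivial, because the meridian bounds a disc. We give $X$ a metric with toroidal ends which is flat on some ball.

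If $M$ admits positive scalar curvature, this metric can be chosen positive. For $k=0$ there is nothing to prove, since (i) applies to the open set of metrics of positive scalar curvature. For $k\ge1$ we use the construction of Gromov and Lawson (\cite{GL}, in the form given in \cite{EF}). Since $T^{n-3}$ has codimension three and trivial normal bundle, $M$ has a metric of positive scalar curvature which on $T^{n-3}\times D^3$ is the product of a flat metric and a metric of positive scalar curvature on $D^3$.

The complement of the $k$ solid tori in $D^3$ is the connected sum of $D^3$ with $k$ copies of $C\times S^1$. We form these sums, again as in \cite{GL}, at points where the scalar curvature is positive. This does not change the metric near $\partial D^3$ or on the ends. Taking the product with the flat $T^{n-3}$ we obtain a metric on $X$ with toroidal ends. Its scalar curvature is non-negative and not identically zero, so the metric is positive.

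By Proposition \ref{reduced}, applied to a flat ball, a small deformation makes the kernel $K$ on $X$ reduced. This preserves positivity. Applying Proposition \ref{glue} $k$ times, we obtain a controlled family of type $K\oplus K_Z^k$ on $M$. The module $K_Z^k$ is trivial and contains at least $k$ minimal trivial summands. So there are arbitrarily small $F\in\cP(K\oplus K_Z^k)$ whose kernel is the sum of $K$ and exactly $k$ minimal trivial modules.

Such an $F$ equals $F_s$ for some $s$, and for the metric $g_s$ we have $\ker Q\cong\ker F$. Since $K$ is reduced, it is the reduced summand of $\ker Q$. Hence
$$\dim_\C\ker Q\;=\;q(M)+k\,c_n .$$
If $M$ admits positive scalar curvature, then $g_s$ is positive, and so it is conformal to a metric of positive scalar curvature. By \eqref{conf} the conformal change does not alter the dimension of the kernel. This completes the proof of Theorem \ref{main}.
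\qed

\begin{ere}
The theorem concerns the full kernel of $Q$. We do not claim that the zero modes in (ii) and (iii) are divergence free, or that the metrics are Einstein. The question from \cite{HS} whether there are compact manifolds with holonomy $\mathrm G_2$ or $\Spin(7)$ and $\ker Q=0$ is not touched by our method.
\end{ere}

\end{document}
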